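# A short proof of the optimal length of robust binomial confidence intervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cho, Luo and Gao determined the locally optimal length of a confidence interval for a binomial proportion under Huber contamination of unknown level. We give a short, self-contained proof. Both bounds follow from one lemma that describes when two binomial laws satisfy $B'(A)\le K B(A)+\delta$ for every set $A$. The harder half of the lemma is proved by thinning and needs no lower bound on binomial tails. The optimal length is attained by an interval defined in one line. The same proof covers Poisson data.

## 1. The theorem and what is new

Write $P_p=\mathrm{Binomial}(m,p)$. We observe $X_1,\dots,X_n$, i.i.d. from a law in
$$\mathcal M(\epsilon,p)=\{(1-\epsilon)P_p+\epsilon Q:\ Q\text{ a law on }\mathbb R\}=\{P:\ P\ge(1-\epsilon)P_p\}.$$
Only an upper bound $\eta=\epsilon_{\max}$ on $\epsilon$ is known. An interval $I$ is *honest* if $P^n(p\in I)\ge1-\alpha$ for all $p$ and all $P\in\mathcal M(\eta,p)$. Empty intervals have length $0$. The locally optimal length is
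$$r_\alpha(\epsilon,p,\eta)=\inf\Big\{r\ge0:\ \inf_{I\text{ honest}}\ \sup_{P\in\mathcal M(\epsilon,p)}P^n(|I|\ge r)\le\alpha\Big\}.$$
The main result of Cho, Luo and Gao [1, Theorems 1 and 2] is that $r_\alpha$ has the order of
$$\ell=\left(\sqrt{\frac{p(1-p)}m}\Big(\frac1{\sqrt{\log n}}+\frac1{\sqrt{\log(1/\epsilon)}}\Big)+\frac1m\right)\wedge p\wedge(1-p)+\frac1m\Big(\frac1n+\epsilon\Big),$$
and that one efficiently computable interval attains this order for all $\epsilon$ and $p$ simultaneously.

We use the following interval. For $1\le k\le m$, call $\{0,\dots,k-1\}$ a *lower tail* and $\{k,\dots,m\}$ an *upper tail*. Put $N(H)=\#\{i:X_i\in H\}$, $b=\log(8/\alpha)$, and
$$\boxed{\ \widehat I=\big\{q\in[0,1]:\ nP_q(H)\le4\,(N(H)+b)\ \text{ for every tail }H\big\}.\ }$$
The map $q\mapsto P_q(X\ge k)$ is the $\mathrm{Beta}(k,m-k+1)$ distribution function. So $\widehat I$ is a closed interval, and each endpoint is a maximum or minimum of $m$ beta quantiles. The definition uses neither $\epsilon$ nor $\eta$.

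**Theorem.** Let $m\ge1$, $n\ge2$, $\alpha\in(0,1)$, $p\in[0,1]$ and $0\le\epsilon\le\eta\le1/2$.

**(A)** If $\alpha<1/4$, then $r_\alpha(\epsilon,p,\eta)\ge\eta^2\ell/80$.

**(B)** The interval $\widehat I$ is honest. If $\epsilon+b/n\le1/16$, then $P^n(|\widehat I|\le C_\alpha\ell)\ge1-\alpha$ for all $P\in\mathcal M(\epsilon,p)$. Here $C_\alpha$ is an absolute constant times $\log(8/\alpha)$.

Part (A) contains Theorem 1 of [1], without its assumption $\eta\ge2\alpha/n$. Theorem 2 of [1] assumes that $\eta+\log(2/\alpha)/n$ is below a sufficiently small constant. Part (B) gives both of its conclusions for $\widehat I$, with that constant equal to $1/48$.

Sections 2–4 prove (A) and (B) in full. Theorem 2 of [1] is stated for the output of a particular algorithm, so the appendix also gives a short proof for that exact output. The appendix is not needed for (A) or (B).

**Previous work.** Luo and Gao [2] introduced the problem and solved it for the Gaussian and other location families. Later papers treat other models, for example [3, 4]. To my knowledge, the only previous proof for the binomial model is the one in [1].

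That proof uses five separate constructions for the lower bound. For the upper bound it builds tests with piecewise tuned thresholds, and bounds binomial tails from below by a case analysis using the Berry–Esseen theorem. It then makes the tests monotone, discretizes both $\epsilon$ and $p$, and compares three different intervals. In all it takes four auxiliary theorems, a proposition and about ten lemmas.

**What is new.** The rate is due to [1]. The contribution here is the proof.

- Both bounds reduce to one deterministic lemma, and the lower bound uses one construction.
- A thinning argument replaces the tail lower bounds and the normal approximation. It shows that a good test exists without locating its threshold.
- The interval $\widehat I$ needs no threshold functions, monotonization, grids or boundary rules.

The constants are not optimized.

**Borrowed ideas.** Rejecting a parameter when one of its tails holds too few observations is the idea of [2]. Lower bounds from overlapping contamination neighbourhoods are standard [2, 5], and our alternative parameter values are, up to constants, those of [1]. The iteration in Lemma (b) is the "group privacy" argument from differential privacy. Steinke and Ullman [6] also use it to gain a factor $\sqrt{\log(1/\delta)}$.

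## 2. Preliminaries

### Standard facts

We index binomial laws by their means, writing $B_\mu=P_{\mu/m}$. Let $\mu,\nu\in[0,m]$.

**(F1) Thinning.** If each success of a $B_\mu$ variable is kept independently with probability $t$, the number kept has law $B_{t\mu}$.

**(F2) Coupling.** Coupling the $m$ trials gives $\mathrm{TV}(B_\mu,B_\nu)\le|\mu-\nu|$. It also shows that $B_\nu(H)$ increases in $\nu$ for upper tails and decreases for lower tails.

**(F3) Likelihood ratio.** The ratio $B_\nu(k)/B_\mu(k)$ increases in $k$ if $\nu>\mu$ and decreases if $\nu<\mu$. For $0<\mu<m$, applying $x\le e^{x-1}$ to each of its $m$ factors gives
$$B_\nu(k)\le B_\mu(k)\exp\Big(\frac{(\nu-\mu)(k-\mu)}{\mu(1-\mu/m)}\Big).$$

**(F4) Affinity.** With $p=\mu/m$ and $q=\nu/m$, the bound $\sqrt{(1-p)(1-q)}\le1-(p+q)/2$ gives
$$\sum_k\sqrt{B_\mu(k)B_\nu(k)}=\big(\sqrt{pq}+\sqrt{(1-p)(1-q)}\big)^m\le e^{-(\sqrt\mu-\sqrt\nu)^2/2}.$$

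**(F5) Chernoff bounds.** A binomial variable $Y$ with mean $y$ has $\mathbb Ee^{sY}\le e^{y(e^s-1)}$. Take $s=-t/y$, $s=-\log2$ and $s=1$. For $t>0$ and real $x$, this gives
$$\Pr(Y\le y-t)\le e^{-t^2/(2y)},\qquad \Pr(Y\le x)\le2^xe^{-y/2},\qquad \Pr(Y\ge2y+t)\le e^{-t}.$$

### The rate

The reflection $x\mapsto m-x$, $p\mapsto1-p$ preserves the model, $\ell$ and $\widehat I$. So we assume $p\le1/2$ and fix $\mu=mp$. For $0<\delta\le1/2$ put
$$L=\log(1/\delta),\qquad S=1\vee\sqrt{\mu/L},\qquad R=R(\delta)=\delta\vee(\mu\wedge S).$$

Let $\delta_0=\epsilon\vee(1/n)$. At $\delta=\delta_0$, the large bracket in $\ell$ lies between $S/(2m)$ and $3S/m$. Therefore
$$\tfrac12R(\delta_0)\le m\ell\le5R(\delta_0).\tag{1}$$
Since $\delta^2\log(1/\delta)$ increases on $(0,1/2]$,
$$R(\delta)/\delta\ \text{ is nonincreasing in }\delta.\tag{2}$$

## 3. The lemma

For $K\ge1$, the *hockey-stick divergence* is
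$$D_K(\nu,\mu)=\max_A\big[B_\nu(A)-KB_\mu(A)\big]=\sum_k\big(B_\nu(k)-KB_\mu(k)\big)_+.$$
The lemma says that $R(\delta)$ is, up to constants, the farthest $\nu$ can be from $\mu$ while $D_K(\nu,\mu)\le\delta$.

**Lemma.** Let $0\le\mu\le m/2$ and $0<\delta\le1/2$.

**(a)** For each $\gamma\in(0,1]$, some $\nu\in[0,m]$ has $D_{e^\gamma}(\nu,\mu)\le\delta$ and $|\nu-\mu|\ge\gamma R/4$.

**(b)** If $\nu\in[0,m]$ and $D_8(\nu,\mu)\le\delta$, then $|\nu-\mu|<C_0R$, where $C_0=6000$.

*Proof of (a).* If $R=\delta$, take $\nu=\mu+\delta$ and use (F2).

Otherwise $R=\mu\wedge S$, and we take $\nu=\mu-\gamma R/4>0$. By (F3) and $\mu\le m/2$, the inequality $B_\nu(k)>e^\gamma B_\mu(k)$ forces $k<\mu-2\mu/R$. Hence
$$D_{e^\gamma}(\nu,\mu)\le B_\nu(X<\mu-2\mu/R).$$
This is zero if $R\le1$. If $R>1$, then $R^2\le\mu/L\le2\mu$, so $\mu-\nu\le\mu/(2R)$. By (F5),
$$D_{e^\gamma}(\nu,\mu)\le B_\nu\Big(X\le\nu-\frac{3\mu}{2R}\Big)\le e^{-\mu/R^2}\le e^{-L}=\delta.\qquad\square$$

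*Proof of (b).* Let $d=|\nu-\mu|$, which we may assume is positive. Put $M=\mu\vee\nu$ and $\lambda=1-d/M$, so that $\{\mu,\nu\}=\{M,\lambda M\}$.

Thinning does not increase the divergence. Indeed, let $f(k)=\Pr(\mathrm{Binomial}(k,t)\in A)\in[0,1]$. By (F1),
$$B_{t\nu}(A)-8B_{t\mu}(A)=\sum_kf(k)\big(B_\nu(k)-8B_\mu(k)\big)\le\delta.$$

Let $J$ be the largest integer with $8^J\delta\le4$. Then $J\ge1$ and $1/\delta<2\cdot8^J$, so $J\ge L/3$. Put $j=J\wedge\lfloor M/d\rfloor\ge1$, and chain the last display over $t=1,\lambda,\dots,\lambda^{j-1}$. With $U,V$ equal to $B_M,B_{\lambda^jM}$ in one of the two orders, we get
$$U(A)\le8^jV(A)+(1+8+\dots+8^{j-1})\delta\le8^jV(A)+\tfrac47\qquad\text{for all }A.$$
Together with (F4), this gives
$$\tfrac37\le\sum_kU(k)\wedge8^jV(k)\le8^{j/2}\sum_k\sqrt{U(k)V(k)}\le8^{j/2}e^{-M(1-\lambda^{j/2})^2/2}.$$
Taking logarithms, $M(1-\lambda^{j/2})^2\le j\log8+2\log\frac73\le4j$. Since $jd\le M$, we also have $1-\lambda^{j/2}\ge1-e^{-jd/(2M)}\ge jd/(3M)$. Thus
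$$jd^2\le36M.$$

If $j=\lfloor M/d\rfloor$, then $j\ge M/(2d)$, so $d\le72$. If $j=J$, then $d^2\le108(\mu+d)/L$, so $d\le108/L+\sqrt{108\mu/L}$. As $L\ge\log2$, in both cases $d\le170S$.

If $\mu\ge1/32$, then $S\le32(\mu\wedge S)\le32R$, and we are done. If $\mu<1/32$, apply the hypothesis to $A=\{k\ge1\}$:
$$1-e^{-\nu}\le B_\nu(A)\le8\mu+\delta\le\tfrac34.$$
Since $-\log(1-x)\le2x$ on $[0,3/4]$, we get $\nu\le2(8\mu+\delta)$. Hence $d\le18(\mu\vee\delta)=18R$. $\square$

## 4. Proof of the theorem

### Lower bound

We may assume $\eta>0$. Put $K=e^{\eta/2}$ and $\delta=\eta\delta_0/2$, and take $\nu=mq$ from Lemma (a) with $\gamma=\eta/2$. By (2) and (1),
$$|q-p|\ge\frac{\eta R(\delta)}{8m}\ge\frac{\eta^2R(\delta_0)}{16m}\ge\frac{\eta^2\ell}{80}.$$

Because $D_K(\nu,\mu)\le\delta$, there is a probability law $W$ with $P_q\le KP_p+\delta W$. Define
$$P'=\frac{KP_p+\delta W}{K+\delta}=(1-\theta)P_p+\theta W,\qquad\theta=\frac\delta{K+\delta}\le\frac{\delta_0}4\le\epsilon+\frac1{4n}.$$
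We have $K+\delta\le e^{\eta/2}+\eta/4\le1+\eta$. So $P'\ge(1-\eta)P_q$, that is, $P'\in\mathcal M(\eta,q)$.

Let $P$ be the same mixture with $\theta$ replaced by $\theta\wedge\epsilon$. Then $P\in\mathcal M(\epsilon,p)\subseteq\mathcal M(\eta,p)$, and $\mathrm{TV}(P^n,P'^n)\le n\,\mathrm{TV}(P,P')\le1/4$. Every honest $I$ therefore satisfies
$$P^n(|I|\ge|q-p|)\ge P^n(p\in I,\ q\in I)\ge1-2\alpha-\tfrac14>\alpha.$$
This proves (A). $\square$

### Coverage

Let $P\in\mathcal M(\eta,p)$, so that $P\ge P_p/2$. For each integer $j\ge0$, let $H_j$ be the smallest lower tail with $nP_p(H_j)>4(j+b)$, if there is one.

Suppose $p$ violates the constraint for a lower tail $H$, and let $j=N(H)$. Then $H\supseteq H_j$, so $N(H_j)\le j$. Each $N(H_j)$ has mean at least $2(j+b)$. By (F5), the probability of a violation is at most
$$\sum_{j}\Pr\big(N(H_j)\le j\big)\le\sum_{j\ge0}2^je^{-j-b}<4e^{-b}=\alpha/2.$$
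The same argument applies to upper tails. So $\widehat I$ is honest. $\square$

### Length

Let $P\in\mathcal M(\epsilon,p)$. Put $\delta=8(\epsilon+b/n)\le1/2$ and $\nu=\mu+C_0R(\delta)$.

Suppose $\nu\le m$. By Lemma (b), $D_8(\nu,\mu)>\delta$. By (F3), the maximizing set $H=\{k:B_\nu(k)>8B_\mu(k)\}$ is an upper tail. Since $P(H)\le B_\mu(H)+\epsilon$, (F5) gives $N(H)\le2n(B_\mu(H)+\epsilon)+b$ with probability at least $1-e^{-b}$. On this event, every $q\in[\nu/m,1]$ satisfies
$$4(N(H)+b)\le n\big(8B_\mu(H)+\delta\big)<nB_\nu(H)\le nP_q(H).$$
So $\widehat I$ lies to the left of $\nu/m$. This conclusion is trivial if $\nu>m$.

The same argument with $\nu=\mu-C_0R(\delta)$ and a lower tail bounds $\widehat I$ on the other side. Now $\delta_0\le\delta\le8(1+b)\delta_0$. By (2) and (1), with probability at least $1-2e^{-b}\ge1-\alpha$,
$$|\widehat I|\le2C_0R(\delta)/m\le32C_0(1+b)\,\ell.$$
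This completes the proof of (B). $\blacksquare$

**Remark (Poisson data).** Facts (F1)–(F5) also hold for $B_\mu=\mathrm{Poisson}(\mu)$, with $1-\mu/m$ replaced by $1$. Sections 3 and 4 then apply unchanged to intervals for the mean $\mu$. The optimal length has order $R(\delta_0)$, which is the rate in [1, Theorems 7 and 8]. It is attained by $\{\nu\ge0:nB_\nu(H)\le4(N(H)+b)\text{ for every tail }H\}$.

## Appendix. The interval of Cho, Luo and Gao

This appendix proves Theorem 2 of [1] exactly as stated there. Besides Section 2, it uses two classical results.

- **The Dvoretzky–Kiefer–Wolfowitz (DKW) inequality** [7]. The empirical distribution function of $n$ i.i.d. draws from $F$ satisfies $\Pr(\sup_x|F_n(x)-F(x)|>z)\le2e^{-2nz^2}$.
- **The binomial median** [8]. If $mu$ is an integer, then $P_u(X\le mu)\ge1/2$.

**The algorithm.** We restate Algorithm 1 of [1]. Let $\beta=\log(24/\alpha)$, $z=\sqrt{\beta/(2n)}$ and $G=\{0,\frac1m,\dots,1-\frac1m\}$. The *levels* are the numbers $(2^k\beta/n)\wedge\eta$ for integers $k\ge0$. For a level $\xi$ and $q\in G$, put $a=\xi+z$, $\Lambda=\log(1/a)$, $v=q(1-q)$, and
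$$h=\frac v2\wedge\frac18\sqrt{\frac{v\Lambda}m},\qquad r=\frac1{2m}\vee2\sqrt{\frac v{m\Lambda}},\qquad H=(-\infty,m(q-h)],\qquad\pi=P_{q+r}(H).$$
Say that $q$ is *accepted at level* $\xi$ if $N(H)/n\ge1.1\pi$.

The left endpoint $\hat p$ is the least $g\in G$ such that, at every level, some $q\in G$ with $q\le g+1/m$ is accepted. If there is no such $g$, then
$$\hat p=(1-T)_+^{1/m}\vee\Big(1-\frac1m\Big),\qquad T=\frac{2N((-\infty,m-1])+6\beta}n.\tag{3}$$
The right endpoint is the mirror image under $x\mapsto m-x$, $p\mapsto1-p$.

**Proposition** ([1, Theorem 2]). Suppose $\eta+\log(2/\alpha)/n$ is below a sufficiently small absolute constant. Let $p\in[0,1]$, $\epsilon\le\eta$ and $P\in\mathcal M(\epsilon,p)$. With probability at least $1-\alpha$, this interval contains $p$ and has length $\lesssim\ell$. Here $\lesssim$ hides a constant depending only on $\alpha$.

*Proof.* By symmetry, it suffices to show that $0\le p-\hat p\lesssim\ell$ with probability at least $1-\alpha/2$, for every $p\in[0,1]$. The hypothesis lets us assume that $\eta\le1/20$ and that $a$ is small. In particular $\Lambda\ge16$, which with $1-q\ge1/m$ gives $r\le(1-q)/2$.

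*Step 1: $P_q(H)\ge e^{1/4}\pi$ and $\pi>10a$.* For $q>0$, the first inequality follows from (F3) and $mrh=v/4$. For $q=0$, we have $P_q(H)=1$ and $\pi\le e^{-1/2}$.

For the second, put $s=q+r$, $w=s(1-s)$ and $u=\lfloor m(q-h)\rfloor/m$. Then $0\le s-u\le h+3r$ and $w\ge\frac v2\vee\frac1{4m}$. Hence $mh^2\le w\Lambda/32$ and $mr^2\le w$. By Cauchy–Schwarz,
$$\frac14\le P_u(H)^2\le\pi\sum_k\frac{P_u(k)^2}{P_s(k)}=\pi\Big(1+\frac{(s-u)^2}w\Big)^m\le\pi e^{m(2h^2+18r^2)/w}\le\pi e^{\Lambda/16+18}.$$
So $\pi\ge e^{-18}a^{1/16}/4$, which exceeds $10a$ for small $a$.

*Step 2: a good event.* The count in (3) has mean between $0.95n(1-p^m)$ and $n(1-p^m+\epsilon)$. By DKW and (F5), with probability at least $1-4e^{-\beta}=1-\alpha/6$,
$$\sup_x|F_n(x)-F(x)|\le z,\qquad1-p^m\le T\le4(1-p^m+\epsilon)+8\beta/n.\tag{4}$$
Assume (4). Step 1 and (F2) give two facts about $q\in G$.

1. If $q\ge p$, then $q$ is accepted at every level, because $N(H)/n\ge0.95e^{1/4}\pi-z\ge1.1\pi$.
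2. If $\xi\ge\epsilon$ and $q+r\le p$, then $q$ is not accepted at level $\xi$, because $N(H)/n\le\pi+a<1.1\pi$.

*Step 3: $\hat p\le p$.* If $p\le1-1/m$, fact 1 with $q=\lceil mp\rceil/m$ gives $\hat p\le\lfloor mp\rfloor/m$. If $p>1-1/m$, then every point of $G$ is at most $p$. So is the value in (3), since $T\ge1-p^m$.

*Step 4: $p-\hat p\lesssim\ell$.* Let $L_0=\log(1/\delta_0)$. Since $p-\hat p\le p$, it suffices to show
$$p-\hat p\lesssim\sqrt{\frac{p(1-p)}{mL_0}}+\frac1m\qquad\text{and}\qquad p-\hat p\lesssim1-p+\frac{\delta_0}m.\tag{5}$$
Let $\xi$ be the least level that is at least $\epsilon$. Then $\xi\le2\epsilon\vee(\beta/n)$, so $a\lesssim\sqrt{\delta_0}$ and $L_0\lesssim\Lambda$.

Suppose no $q$ is accepted at level $\xi$. Then (3) applies and gives $1-\hat p\le(1\wedge2T)/m$. Now (5) follows from (4) and $1-p^m\le m(1-p)$.

Otherwise let $q$ be the least point accepted at level $\xi$, and put $x=(p-q)_+$. By definition $\hat p\ge q-1/m$. By fact 2, $p<q+r$, and so $1-p>1-q-r\ge r$. Thus
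$$p-\hat p\le x+1/m\le3r\le3(1-p),$$
which is the second bound in (5). If $x=0$, the first bound is immediate. If $x>0$, then $v\le p(1-p)+x$, and therefore
$$x\le r\le\frac1{2m}+2\sqrt{\frac{p(1-p)}{m\Lambda}}+\frac x2+\frac2{m\Lambda}.$$
Solving for $x$ gives the first bound in (5). $\blacksquare$
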